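\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Local Maximal Inequality\\ under Uniform Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inequality of van der Vaart and Wellner for the
expected supremum of an empirical process over functions with small second
moments. The squares of the functions are added to the class, after which one
chaining bound controls both the supremum and the empirical radius. The
contraction principle, the concavity argument and the recursion lemma of the
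original proof are not needed. The same chaining bound yields the known
versions for unbounded classes.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent observations with law $P$ on a measurable
space $(\mathcal X,\mathcal A)$. Their \emph{empirical measure} and
\emph{empirical process} are
$$\PP_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad \GG_n=\sqrt n\,(\PP_n-P).$$
We are interested in the outer expectation of
$\|\GG_n\|_\F=\sup_{f\in\F}|\GG_nf|$, where $\F$ is a nonempty class of
measurable functions. An \emph{envelope} of $\F$ is a measurable function $F$
that dominates $|f|$ for all $f\in\F$. We write $\|\cdot\|_{Q,r}$ for the
$L_r(Q)$-norm, shorten $\|\cdot\|_{\PP_n,2}$ to $\|\cdot\|_n$, and use
$\lesssim$ for an inequality with a universal constant.

The size of the class is measured by its \emph{uniform entropy integral}
$$J(\delta,\F)=\sup_Q\int_0^\delta
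\sqrt{1+\log N\bigl(u\|F\|_{Q,2},\F,L_2(Q)\bigr)}\,du .$$
In this formula $N(u,\F,L_2(Q))$ counts the fewest $L_2(Q)$-balls of radius $u$
that cover $\F$, and $Q$ ranges over the finitely supported probability
measures with $QF^2>0$. We abbreviate $J(\delta,\F)$ to $J(\delta)$. To exclude
trivial cases we assume that this integral is finite and that $PF^2>0$.

The chaining method of Dudley \cite{Dudley} leads to Pollard's bound
$\E^*\|\GG_n\|_\F\lesssim J(1)\|F\|_{P,2}$ (see \cite{vdVW}, 2.14.1). Van der
Vaart and Wellner (\cite{Local}, Theorem~2.1) found a \emph{local} version: if
$F\le1$ and $Pf^2<\delta^2PF^2$ for all $f\in\F$ and some $\delta\in(0,1)$,
then, under measurability conditions recalled below,
\begin{equation}\label{EqLocal}
\E^*\|\GG_n\|_\F\lesssim J(\delta)
\Bigl(1+\frac{J(\delta)}{\delta^2\sqrt n\|F\|_{P,2}}\Bigr)\|F\|_{P,2}.
\end{equation}
The difficulty is that chaining produces a bound in terms of the
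\emph{empirical radius}
$$\sigma_n=\sup_{f\in\F}\|f\|_n,$$
whereas the hypothesis concerns the radius in $L_2(P)$.

The proof in \cite{Local} builds on Theorem~3.1 of Gin\'e and Koltchinskii
\cite{GK}. It first moves an expectation inside the entropy integral, by
showing that $(x,y)\mapsto J(\sqrt{x/y})\sqrt y$ is jointly concave. It then
bounds $\E\sigma_n^2$ by way of the class $\F^2=\{f^2:f\in\F\}$, returning from
$\F^2$ to $\F$ by symmetrization, the Ledoux--Talagrand contraction principle
(\cite{LT}, Theorem~4.12) and desymmetrization; this use of contraction is due
to Talagrand (\cite{Talagrand}, Corollary~3.4). The outcome is an implicit
inequality involving $J$, which is solved in a separate recursion lemma.
Chernozhukov, Chetverikov and Kato (\cite{CCK}, Theorem~5.2) extend the result
to unbounded classes by adding the Hoffmann-J{\o}rgensen inequality. The recent
treatments \cite{Chiang} and \cite{vdLaan} continue to rely on the concavity
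argument and the recursion lemma.

In this note we prove (\ref{EqLocal}), under its original hypotheses, by working
with the single class
$$\HH=\F\cup\{f^2/2: f\in\F\}.$$
This class has the envelope and the empirical radius of $\F$, and at most twice
its covering numbers. Since it contains the squares, $\|\GG_n\|_\HH$ bounds
$\sigma_n$ directly, and there is no need to return from $\F^2$ to $\F$.
Moreover, we start the chaining at the fixed level $\delta$. The resulting bound
is linear in $\sigma_n$, so that no concavity is involved and only a quadratic
inequality remains to be solved. The chaining is written out in full. The only
results taken from empirical process theory are the symmetrization inequality
and the bound for the maximum of finitely many Rademacher sums, both of which
also underlie the earlier proofs.

Several ingredients have precedents. Bounding the radius by the supremum and
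then solving for the latter is the scheme of \cite{GK} and \cite{Local}. For
indicator functions, where $f^2=f$, it works without contraction, as in
Lemma~6.4 of Massart \cite{Massart} and Section~3.2 of Baraud \cite{Baraud}; the
class $\HH$ puts a general bounded class in the same position. Squares are
controlled through covering numbers in Le Cam's square root trick (see
\cite{GZ}), in Rudelson \cite{Rudelson}, and in Section~3 of \cite{Local}, where
$\F^2$ is treated as a second class with its own envelope and radius.
Lemma~\ref{LemmaChain} below is a linear form of the classical chaining bound.
Our contribution is the reduction of (\ref{EqLocal}) to one application of this
bound to $\HH$.

\subsection{Application to minimum contrast estimators}

We recall from \cite{Local} why the precise form of (\ref{EqLocal}) matters.
Suppose that $\hat\theta_n$ minimizes $\theta\mapsto\PP_nm_\theta$, that the
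differences $m_\theta-m_{\theta_0}$ are bounded by $1$ in absolute value, and
that their $L_2(P)$-norms are less than a distance $d(\theta,\theta_0)$ for
$\theta\ne\theta_0$. Let $\F_\delta$ consist of the differences with
$d(\theta,\theta_0)<\delta$, and give it the envelope $1$. Then the right side
of (\ref{EqLocal}) for $\F_\delta$ is at most $2\sqrt n\,\delta^2$ as soon as
$$J(\delta,\F_\delta)\le\sqrt n\,\delta^2 .$$
Under the remaining conditions of Theorem~3.2.5 in \cite{vdVW}, a solution
$\delta=\delta_n$ of this inequality is a rate of convergence for
$\hat\theta_n$.

\section{Uniformly Bounded Classes}

As in \cite{Local}, the observations are the coordinates of
$(\mathcal X^n,\mathcal A^n,P^n)$, and $\F$ is said to be
$P$-\emph{measurable} when, for each choice of signs
$e_1,\ldots,e_n\in\{-1,1\}$, the variable
$\sup_{f\in\F}|\sum_{i}e_if(X_i)|$ is measurable for the $P^n$-completion of
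$\mathcal A^n$. If $\F^2$ is $P$-measurable, then the choice $e_i=1$ shows that
$\sigma_n$ is measurable. Throughout we put
$$\sigma=\delta\|F\|_{P,2},\qquad K=J(\delta)/\delta .$$
In this notation the right side of (\ref{EqLocal}) equals
$K\sigma+K^2/\sqrt n$.

\begin{theorem}\label{TheoremBounded}
Suppose that $\F$ has an envelope $F\le1$ and that $\F$ and $\F^2$ are
$P$-measurable. If $\delta>0$ and $Pf^2\le\delta^2PF^2$ for all $f\in\F$, then
$$\E^*\|\GG_n\|_\F\lesssim J(\delta)\|F\|_{P,2}
+\frac{J^2(\delta)}{\delta^2\sqrt n}.$$
\end{theorem}

\begin{proof}
Let $\HH=\F\cup\{f^2/2:f\in\F\}$ and $Z=\E^*\|\GG_n\|_\HH$. The class $\HH$ is
$P$-measurable, because a supremum over it is the larger of two measurable
suprema. On $[-1,1]$ the map $x\mapsto x^2/2$ is $1$-Lipschitz and fixes $0$.
Hence $\HH$ has envelope $F$ and empirical radius $\sigma_n$. Also, the centres
of a cover of $\F$, truncated to $[-1,1]$, together with their halved squares,
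are the centres of a cover of $\HH$ of the same radius. Thus covering numbers
at most double, and $J(\delta,\HH)\le\sqrt2\,J(\delta)$. Since
$\E\|F\|_n\le\|F\|_{P,2}$, the chaining bound of Lemma~\ref{LemmaChain} gives
\begin{equation}\label{EqOne}
Z\le40K(\sigma+\E\sigma_n).
\end{equation}
On the other hand, $\PP_nf^2=Pf^2+2n^{-1/2}\GG_n(f^2/2)$ and $f^2/2\in\HH$, so
that
\begin{equation}\label{EqTwo}
\E\sigma_n^2\le\sigma^2+2Z/\sqrt n .
\end{equation}
Combining the two displays and using $ab\le(a^2+b^2)/2$, we find
$$Z\le80K\sigma+40K\sqrt{2Z/\sqrt n}\le80K\sigma+\frac Z2+\frac{1600K^2}{\sqrt n}.$$
As $Z\le2\sqrt n$ is finite, this gives $Z\le160K\sigma+3200K^2/\sqrt n$. The
theorem follows because $\F\subset\HH$.
\end{proof}

\begin{lemma}\label{LemmaChain}
For any $P$-measurable class $\HH$ with an integrable envelope $H$, and any
$\delta>0$,
$$\E^*\|\GG_n\|_\HH\le28\,\frac{J(\delta,\HH)}\delta\,
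\E^*\Bigl(\delta\|H\|_n+\sup_{h\in\HH}\|h\|_n\Bigr).$$
\end{lemma}

\begin{proof}
Let $\GG_n^oh=n^{-1/2}\sum_i\eps_ih(X_i)$, where the $\eps_i$ are uniform
random signs, independent of each other and of the sample, and let $\E_\eps$
average over the signs only. We use two standard facts. The first is the
symmetrization inequality $\E^*\|\GG_n\|_\HH\le2\E^*\|\GG_n^o\|_\HH$
(\cite{vdVW}, 2.3.1), whose right side equals $2\E\,\E_\eps\|\GG_n^o\|_\HH$ by
$P$-measurability. The second (\cite{Massart}, (6.3)) is that, for a fixed
sample and a finite set $S$ of functions,
\begin{equation}\label{EqFinite}
\E_\eps\max_{g\in S}|\GG_n^og|\le\sqrt{2\log(2|S|)}\,\max_{g\in S}\|g\|_n .
\end{equation}

Fix the sample, and set $a=\delta\|H\|_n$ and $\rho=\sup_h\|h\|_n$. If $a=0$,
then $\|\GG_n^o\|_\HH=0$. Otherwise, for each $k\ge0$ choose a minimal cover of
$\HH$ by $L_2(\PP_n)$-balls of radius $2^{-k}a$. Let $N_k$ be its size,
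$w_k=\sqrt{1+\log N_k}$, and $\pi_kh$ the centre of a ball containing $h$. The
integrand of the entropy integral for $Q=\PP_n$ is at least $w_k$ on
$(0,2^{-k}\delta]$, whence
$$\delta w_0\le J(\delta,\HH),\qquad
\sum_{k\ge1}2^{-k}\delta w_k\le2J(\delta,\HH).$$
At the sample points $h=\pi_0h+\sum_{k\ge1}(\pi_kh-\pi_{k-1}h)$. As $h$ varies,
the first term runs through at most $N_0$ functions, of norm at most $\rho+a$,
and the $k$th difference through at most $N_k^2$ functions, of norm at most
$3\cdot2^{-k}a$. Applying (\ref{EqFinite}) to each term we obtain
$$\E_\eps\|\GG_n^o\|_\HH\le\sqrt2\,w_0(\rho+a)+6a\sum_{k\ge1}2^{-k}w_k
\le14\,\frac{J(\delta,\HH)}\delta\,(a+\rho).$$
Now take the outer expectation over the sample.
\end{proof}

The argument gives slightly more than was stated. In the last display the
coefficient of $\rho$ involves only $w_0$. Therefore the factor of $\E\sigma_n$
in (\ref{EqOne}), and with it the $K$ in the term $K^2/\sqrt n$, can be lowered
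to $\sup_Q\{1+\log N(\delta\|F\|_{Q,2},\F,L_2(Q))\}^{1/2}$, which is at most
$K$.

\section{Unbounded Classes}

This section is not needed for Theorem~\ref{TheoremBounded}. It shows that
Lemma~\ref{LemmaChain} also suffices when the envelope is unbounded, in which
case we apply it to $\F$ and $\F^2$ separately. Part (i) of the next theorem is
the inequality of \cite{CCK}, obtained here without contraction or the
Hoffmann-J{\o}rgensen inequality. Parts (ii) and (iii) contain Theorems~3.1
and~3.2 of \cite{Local}. The use of the entropy of $\F^2$, and of H\"older's
inequality in (ii), is taken from that paper; its two recursion lemmas are not
used.

\begin{theorem}\label{TheoremUnbounded}
Suppose that $\F$ and $\F^2$ are $P$-measurable, that $PF^2<\infty$, and that
$Pf^2\le\delta^2PF^2$ for all $f\in\F$ and some $\delta\in(0,1)$.
\begin{itemize}
\item[(i)] With $M=\max_{i\le n}F(X_i)$,
$$\E^*\|\GG_n\|_\F\lesssim J(\delta)\|F\|_{P,2}
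+\frac{J^2(\delta)\sqrt{\E M^2}}{\delta^2\sqrt n}.$$
\item[(ii)] If $p>1$ and $PF^m<\infty$ for $m=(4p-2)/(p-1)$, then
$$\E^*\|\GG_n\|_\F\lesssim J(\delta)\|F\|_{P,2}
+J(\delta)\Bigl(\frac{J(\delta^{1/p})}{\delta^2\sqrt n}\Bigr)^{p/(2p-1)}
\|F\|_{P,m}.$$
\item[(iii)] If $p>0$, $P\exp(F^p)<\infty$ and $\delta<1/2$, then, with $c$
determined by $p$, $PF^2$ and $P\exp(F^p)$,
$$\E^*\|\GG_n\|_\F\le cJ(\delta)
\Bigl(1+\frac{J\bigl(\delta\log^{1/p}(1/\delta)\bigr)}{\delta^2\sqrt n}\Bigr).$$
\end{itemize}
\end{theorem}

\begin{proof}
Define $T>0$ by $T^2=\sigma^2+\E\sigma_n^2$; it is finite because
$\sigma_n\le\|F\|_n$. Lemma~\ref{LemmaChain} gives
$\E^*\|\GG_n\|_\F\lesssim KT$, so in each case it is enough to bound $T$.

Give $\F^2$ the envelope $F^2$. For a finitely supported $Q$ with $QF^2>0$, let
$dQ'=F^2\,dQ/QF^2$. If $|f|,|g|\le F$ and $\|f-g\|_{Q',2}\le u\|F\|_{Q',2}$, then
$$Q(f^2-g^2)^2\le4QF^2(f-g)^2\le4u^2QF^4 .$$
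Centres of covers of $\F$ may be truncated to $[-F,F]$, and hence
$J(\eta,\F^2)\le2J(\eta/2)\le2J(\eta)$ for all $\eta>0$. We have
$T^2\le2\sigma^2+n^{-1/2}\E^*\|\GG_n\|_{\F^2}$, so that Lemma~\ref{LemmaChain},
applied to $\F^2$ at level $\eta$, yields
\begin{equation}\label{EqT}
T^2\lesssim\sigma^2+\frac{J(\eta)}{\eta\sqrt n}\,R,\qquad
R=\E^*\Bigl(\eta\|F^2\|_n+\sup_{f\in\F}\|f^2\|_n\Bigr).
\end{equation}

For (i) take $\eta=\delta$. If $|g|\le F$, then $\|g^2\|_n\le M\|g\|_n$. The
Cauchy--Schwarz inequality gives $R\le2T\sqrt{\E M^2}$, and (\ref{EqT}) shows
that $T\lesssim\sigma+K\sqrt{\E M^2/n}$.

For (ii) take $\eta=\delta^{1/p}$. If $|g|\le F$, then
$g^4\le|g|^{2/p}F^{4-2/p}$, and by H\"older's inequality
$\|g^2\|_n\le\|g\|_n^{1/p}(\PP_nF^m)^{(p-1)/(2p)}$. We use this for $g=F$ and
$g=f$, and apply H\"older's inequality to the expectation, to get
$R\le2T^{1/p}\|F\|_{P,m}^{2-1/p}$. Then (\ref{EqT}) gives
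$$T\lesssim\sigma+\Bigl(\frac{J(\eta)}{\eta\sqrt n}\Bigr)^{p/(2p-1)}\|F\|_{P,m}.$$
Multiplying by $K$ gives the claim, since $\eta\,\delta^{2-1/p}=\delta^2$.

For (iii) take $\eta=\delta\log^{1/p}(1/\delta)$ and $\tau=4^{1/p}\eta/\delta$,
and let $c$ change from line to line. Then
$$PF^41_{\{F>\tau\}}\le e^{-\tau^p/2}PF^4e^{F^p/2}\le c\delta^2 .$$
Since $\|f^2\|_n\le\tau\sigma_n+\|F^21_{\{F>\tau\}}\|_n$, it follows that
$R\le c\eta+\tau T+c\delta\le c\eta T/\delta$, where the last step uses
$\delta\le c\eta$ and $T/\delta\ge\|F\|_{P,2}$. Now (\ref{EqT}) gives
$T\le c\delta+cJ(\eta)/(\delta\sqrt n)$, as required.
\end{proof}

\end{document}
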